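\documentclass{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\VB}{\mathcal{VB}}
\newcommand{\n}{\mathfrak n}
\newcommand{\h}{\mathfrak h}
\newcommand{\g}{\mathfrak g}
\newcommand{\Cu}{\mathsf C}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tot}{Tot}
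\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Multiple $\VB$-algebroids and representations up to homotopy]{Multiple $\VB$-algebroids and representations up to homotopy of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drummond, Jotz Lean and Ortiz proved that $2$-term representations up to homotopy and $\VB$-algebroids form equivalent categories. We extend this equivalence to all lengths, using only ordinary finite-dimensional Lie algebroids. Every Lie algebroid $A$ determines the germ of an $n$-fold Lie algebroid $A^{(n)}$, with $A^{(1)}=A$. The $(n+1)$-term representations up to homotopy of $A$ are equivalent to the reduced $n$-fold $\VB$-algebroids over $A^{(n)}$, with morphisms taken up to relative homotopy. Once quasi-isomorphisms are inverted, the word ``reduced'' can be dropped. Both results extend to Lie $n$-algebroids. An example with three terms shows that the base manifold has to be enlarged.
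\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A representation up to homotopy of a Lie algebroid $A\to M$, in the sense of Arias Abad and Crainic \cite{AC}, is a complex of vector bundles with an $A$-connection that is flat up to a sequence of higher homotopies. When the complex has two terms, the homotopies can be absorbed into an ordinary Lie bracket. Gracia-Saz and Mehta \cite{GM} showed that such a representation is a decomposed $\VB$-algebroid. Drummond, Jotz Lean and Ortiz \cite{DJO} proved that the morphisms correspond as well, so that the two categories are equivalent. We ask whether longer representations and their morphisms can also be described by ordinary finite-dimensional Lie algebroids.

\medskip

The known descriptions of longer representations keep the higher homotopies. Mehta \cite{Me} identifies them with vector bundles in the category of $Q$-manifolds. Jotz Lean, Mehta and Papantonis \cite{JMP} relate the $(n+1)$-term representations of a Lie $n$-algebroid to $\VB$-Lie $n$-algebroids, in which the Jacobi identity holds only up to homotopy, and Papantonis \cite{Pa} treats their morphisms. For groupoids, del Hoyo and Trentinaglia \cite{dHT} use simplicial vector bundles. In the opposite direction, Bruce, Grabowski and Vitagliano \cite{BGV} obtain examples of longer representations from weighted Lie algebroids.

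We use instead the multiple Lie algebroids of Mackenzie \cite{Ma} and Voronov \cite{Vo}. An \emph{$n$-fold $\VB$-algebroid} is an ordinary manifold with $n+1$ compatible vector bundle structures, the first $n$ of which carry compatible Lie algebroid structures. To $A$ we attach an $n$-fold Lie algebroid $A^{(n)}$, defined near $M$ in a manifold of dimension $\dim M+(n-1)\operatorname{rk}A$, and containing $A$ as its diagonal.

Our main result says that restriction to the diagonal is an equivalence of categories
\[
\left\{\begin{array}{c}\text{reduced $n$-fold $\VB$-algebroids over }A^{(n)},\\ \text{morphisms up to relative homotopy}\end{array}\right\}
\longrightarrow
\left\{\begin{array}{c}\text{$(n+1)$-term representations}\\ \text{up to homotopy of }A\end{array}\right\}
\]
for every $n\ge1$ (Theorem \ref{main}). Here ``reduced'' means that the linear part is built from just the $n+1$ bundles of the complex. Morphisms may cover arbitrary Lie algebroid morphisms (Corollary \ref{varying}), and no integrability, regularity or compactness is assumed. For $n=1$ every object is reduced and relative homotopies vanish, so this is the equivalence of \cite{DJO}.

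We then remove the restriction to reduced objects: the category of all $n$-fold $\VB$-algebroids over $A^{(n)}$, localized at quasi-isomorphisms, is the homotopy category of $(n+1)$-term representations (Theorem \ref{general}). Both theorems are proved for every Lie $n$-algebroid, and so cover all the $(n+1)$-term representations of \cite{JMP}. In that generality $A^{(n)}$ is replaced by a model which depends on choices, and which we do not claim to be functorial.

One would like to avoid enlarging the base manifold. This is impossible: there is a $3$-term representation of $\mathfrak{su}(2)$ that comes from no multiple $\VB$-algebroid over a point, even up to quasi-isomorphism (Theorem \ref{nogo}).

\medskip

Trading higher homotopies for several strict structures is an idea of Loday \cite{Lo}; see also Porter \cite{Po}. The commuting actions on the nerve of a groupoid that define $A^{(n)}$ are familiar from van Est theory \cite{LM}. For $n=2$ they appear, in connection with double Lie algebroids, in the work of Sti\'enon, Vitagliano and Xu \cite{SVX}. Double Lie algebroids are described by $2$-term representations in \cite{GJMM}, and related to Lie $2$-algebroids in \cite{Jo}. Voronov \cite{Vo} points out that a homological vector field of total weight one may have components, such as those of weight $(2,-1)$, which are forbidden in a multiple Lie algebroid. Our method is to remove such components by gauge transformations, one direction at a time.

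\medskip

Sections 2 and 3 collect what we need on representations up to homotopy and on multiple Lie algebroids, and construct $A^{(n)}$. Section 4 proves the main theorem. Section 5 treats non-reduced objects and the example over $\mathfrak{su}(2)$. The models of Lie $n$-algebroids are constructed in the appendix.

\section{Representations up to homotopy.}

We use the language of $Q$-manifolds, as in \cite{Me,JMP}. All graded vector bundles have finite total rank, and exactness of a complex of vector bundles is meant fibrewise.

\subsection{Definitions.}

A \emph{$Q$-manifold} $\X$ with body $U$ is given by a graded algebra $\cO(\X)\cong\Gamma(\Sym E)$, where $E=\bigoplus_{d\ge1}E^d$ is a graded vector bundle over $U$, and a derivation $Q$ of degree one with $Q^2=0$. A morphism is a smooth map of bodies together with a homomorphism of differential graded algebras extending its pullback map. If $E^d=0$ for $d>n$, then $\X$ is a \emph{Lie $n$-algebroid}. A Lie algebroid $A$, with $\cO(A)=\Gamma(\wedge A^*)$ and $Q=d_A$, is thus a Lie $n$-algebroid for each $n\geq1$. A manifold is a $Q$-manifold with $E=0$.

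\begin{definition}
A \emph{representation up to homotopy} of $\X$ on a graded vector bundle $V\to U$ is an operator $D$ of degree one on $\Omega(\X;V)=\cO(\X)\otimes_{C^\infty(U)}\Gamma(V)$ which satisfies $D^2=0$ and the graded Leibniz rule with respect to $Q$.
\end{definition}

We often just say ``representation''. The $\cO(\X)$-linear maps $\Omega(\X;V)\to\Omega(\X;W)$ form a complex $\Hom_\X(V,W)$ with differential $\delta=[D,\cdot]$. Its $0$-cocycles are the \emph{morphisms}, and cohomologous morphisms are \emph{homotopic}. Representations can be pulled back along a morphism $f$ of $Q$-manifolds, and a morphism \emph{over $f$} is a morphism $V\to f^*W$. The representations in degrees $0,\dots,n$ form the category $\Rep^{n+1}(\X)$.

Setting the functions of positive degree to zero gives the \emph{underlying complex} $(V,\partial)$. A \emph{quasi-isomorphism} is a morphism inducing a fibrewise quasi-isomorphism of underlying complexes. Quasi-isomorphisms are the same as homotopy equivalences. Indeed, if $s$ contracts the underlying complex of the cone, then $\delta s$ is the identity plus a nilpotent map. It is therefore invertible, and the identity of the cone is a coboundary.

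\subsection{Germs and thickenings.}

Let $M\subset U$ be a closed submanifold. From now on, $Q$-manifolds, representations and cochains are germs along $M$, and morphisms of germs preserve the marked submanifolds. If $M=U$, this changes nothing.

Let $\n\subset\cO(\X)$ be the ideal of $M$. It contains all functions of positive degree, so $Q$ and $D$ preserve the filtrations by the powers $\n^r$. The \emph{cotangent complex} $T^*\X$ is the complex of vector bundles
\[
T^*U|_M\longrightarrow E^1|_M\longrightarrow E^2|_M\longrightarrow\cdots
\]
given by the linear part of $Q$ at the points of $M$.

Let $Y$ be a vector bundle over the body of $\X$, graded in degrees $\ge0$. The \emph{thickening} $\X\langle Y\rangle$ is obtained by adjoining as new coordinates a local frame $y_a$ of $Y$ and the elements $\bar y_a=Qy_a$. The $y_a$ of degree zero are fibre coordinates on the new body $(Y^0)^*$. If $\X$ is a Lie algebroid and $Y$ has degree zero, this is the usual pullback Lie algebroid along the projection of $Y^*$. There are a projection and a zero section,
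\[
p\colon\X\langle Y\rangle\to\X,\qquad \iota\colon\X\to\X\langle Y\rangle,
\]
and the cotangent complex of $\X\langle Y\rangle$ is $T^*\X\oplus Y\oplus\partial Y$. Note that every exact complex of vector bundles has the form $Y\oplus\partial Y$.

The next lemma is a form of homotopy invariance. For Lie algebroids, compare Brahic and Frejlich \cite{BF}.

\begin{lemma}\label{poincare}
Let $V$ be a representation of $\X\langle Y\rangle$.
\begin{enumerate}
\item There is an isomorphism $p^*\iota^*V\to V$ which restricts to the identity of $\iota^*V$.
\item If $x\in\n^r\Omega(\X\langle Y\rangle;V)$ is closed and $\iota^*x=0$, then $x=Dz$ for some $z\in\n^r\Omega(\X\langle Y\rangle;V)$ with $\iota^*z=0$. In particular, $\iota^*$ induces an isomorphism in cohomology.
\end{enumerate}
\end{lemma}

\begin{proof}
The substitution $y\mapsto ty$, $\bar y\mapsto t\bar y+dt\,y$ is a morphism $\lambda\colon T[0,1]\times\X\langle Y\rangle\to\X\langle Y\rangle$. It equals $\iota p$ at $t=0$ and the identity at $t=1$.

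Trivialize $\lambda^*V$ along $t$ and write its differential as $D_t+dt\,(\partial_t+L_t)$, with $L_t$ linear over functions. Since it squares to zero, $\dot D_t+[L_t,D_t]=0$. Endomorphisms of degree zero are sections of a bundle of finite-dimensional algebras, so $\dot g_t=-L_tg_t$, $g_0=\id$ has an invertible solution. It satisfies $D_tg_t=g_tD_0$. Now $g_1\circ p^*(\iota^*g_1)^{-1}$ proves (1).

For (2) we may then assume $V=p^*\iota^*V$. The fibre integral $z=\int_0^1\lambda^*x$ satisfies $Dz=x-p^*\iota^*x=x$. It is formed by replacing one factor $\bar y_a$ by $y_a$ and rescaling the new coordinates. Hence it preserves the order of vanishing along $M$, and $\iota^*z=0$. The last claim follows because $\iota^*$ is onto.
\end{proof}

A germ is \emph{elementary} if it is isomorphic to $N\langle Y\rangle$ for a manifold $N\supset M$. For example, the vertical tangent bundle of a submersion with a section through $M$ is elementary, because a submersion is a vector bundle projection near a section.

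\begin{corollary}\label{elementary}
Let $V$ be a representation of an elementary germ $\X$, whose underlying complex is exact in degrees $>c$ at the points of $M$. Then $\n^r\Omega(\X;V)$ is exact in degrees $>c$, for every $r\ge0$.
\end{corollary}

\begin{proof}
The complex $\iota^*V$ over $N$ is exact in degrees $>c$ near $M$, so it has a $C^\infty(N)$-linear contraction in these degrees. If $x\in\n^r\Omega(\X;V)$ is closed of degree $>c$, then $\iota^*x=\partial z_0$ with $z_0$ vanishing to order $r$ along $M$. Apply Lemma \ref{poincare} to $x-Dp^*z_0$.
\end{proof}

\section{Multiple Lie algebroids.}

\subsection{Preliminaries.}

Write $[j]=\{1,\dots,j\}$, with $[0]=\emptyset$. For $I\subset[n]$, let $I^c$ be its complement and $e_I\in\mathbb Z^n$ its indicator vector. We often write $k$ for $\{k\}$.

A \emph{labelling} of a $Q$-manifold is a choice of generators $E=\bigoplus_{\emptyset\ne I\subset[n]}E^I$ with $E^I$ in degree $|I|$. Giving $E^I$ the multidegree $e_I$ defines a $\mathbb Z^n$-grading of the functions. Its $k$-th entry is the \emph{$k$-degree}. Let $\I_k$ be the ideal generated by the $E^I$ with $k\in I$.

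\begin{definition}[Voronov \cite{Vo}]
An \emph{$n$-fold Lie algebroid} $\B$ is a $Q$-manifold with a multigrading of this form, such that $Q=Q_1+\dots+Q_n$ with $Q_k$ of multidegree $e_k$. Morphisms are required to preserve the multigrading.
\end{definition}

The multigraded manifold is the complete parity reversion of an ordinary $n$-fold vector bundle, and a labelling is a decomposition of that bundle; decompositions always exist \cite{HJ}. Each $Q_k$ is an ordinary Lie algebroid structure in direction $k$. By the main theorem of \cite{Vo}, the condition $[Q_k,Q_l]=0$ says that two of these structures form a double Lie algebroid in the sense of Mackenzie \cite{Ma}.

Forgetting the multigrading gives the \emph{total} Lie $n$-algebroid of $\B$. For $K\subset[n]$, the \emph{face} $\B_K$ is defined by the ideal $\sum_{k\in K}\I_k$. It makes sense for any labelled $Q$-manifold in which these $\I_k$ are preserved by $Q$.

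\subsection{Cubes of vector bundles.}

A \emph{cube} $C$ over $M$ consists of vector bundles $C^I$, for $I\subset[n]$, and anticommuting maps $\partial_k\colon C^I\to C^{I\cup k}$, for $k\notin I$. Its total complex $\Tot C$ has $C^I$ in degree $|I|$. For instance, the cotangent complex of an $n$-fold Lie algebroid is the total complex of its \emph{cotangent cube}. For $K\subset[n]$ we have a subcomplex and a quotient complex of $\Tot C$,
\[
C^+_K=\bigoplus_{I\supset K}C^I,\qquad C^-_K=\bigoplus_{I\cap K=\emptyset}C^I .
\]

\begin{definition}
A cube is \emph{reduced} if $C^I=0$ unless $I$ is one of $[0],[1],\dots,[n]$. It is \emph{resolving} if $C^-_K$ is exact in positive degrees for every $K\ne\emptyset$.
\end{definition}

A reduced cube is just a complex $V=(V_0\to\dots\to V_n)$. Such a complex also determines a second cube, by a variant of the Dold--Kan construction. Put $\epsilon(l,J)=(-1)^{\#\{j\in J\,:\,j>l\}}$ and
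\[
\Cu(V)^I=\Big\{(w_J)_{J\supset I}\ :\ w_J\in V_{|J|},\quad \partial w_J=\sum_{l\notin J}\epsilon(l,J)\,w_{J\cup l}\Big\}.
\]
Let $\partial_l$ be $\epsilon(l,I)$ times the map that forgets the $w_J$ with $l\notin J$. The formula $\pi(w)=w_I$, for $w\in\Cu(V)^I$, defines a chain map $\pi\colon\Tot\Cu(V)\to V$.

Let $\mathsf E(J)$ be the cube with $\R$ at each $I\subset J$ and maps $\epsilon(l,I)$ between these lines. Its total complex is exact unless $J=\emptyset$.

\begin{lemma}\label{cube}
\begin{enumerate}
\item For $k\notin I$, the $w_J$ with $J\supset I$ and $k\notin J$ are free coordinates on $\Cu(V)^I$. Consequently
\begin{equation}\label{facet}
\Cu(V)^-_k=\bigoplus_{J\not\ni k}V_{|J|}\otimes\mathsf E(J),
\end{equation}
where the degree is carried by the second factor.
\item The cube $\Cu(V)$ is resolving.
\item There is an isomorphism of complexes $\Tot\Cu(V)\cong V\oplus Y\oplus\partial Y$ under which $\pi$ is the projection.
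\end{enumerate}
\end{lemma}

\begin{proof}
The elements of $\Cu(V)^I$ are the chain maps into the fibres of $V$ from the complex with basis $\theta_J$, $J\supset I$, and differential $\theta_J\mapsto\sum_{l\notin J}\epsilon(l,J)\theta_{J\cup l}$. The $\theta_J$ with $k\notin J$, together with their differentials, form another basis. This gives (1). Part (2) follows by choosing $k\in K$, since $\mathsf E(J)^-_K=\Tot\mathsf E(J\setminus K)$.

By (1), and since $\Cu(V)^{[n]}=V_n$, the map $\pi$ is onto. For (3) it suffices to show that it is a quasi-isomorphism. We use induction on $n$, the case $n=0$ being clear. The subcomplex $\Cu(V)^+_1$ is the same construction applied to $V_1\to\dots\to V_n$ in the directions $2,\dots,n$. The induced map of quotients $\Cu(V)^-_1\to V_0$ is the projection onto the summand $J=\emptyset$ of \eqref{facet}, which is a quasi-isomorphism.
\end{proof}

\subsection{Models.}

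\begin{definition}\label{model}
Let $\A$ be a Lie $n$-algebroid with body $M$. An \emph{$n$-fold model} of $\A$ is a germ $\B$ along $M$ of an $n$-fold Lie algebroid, whose total Lie $n$-algebroid is identified with a thickening $\A\langle Y\rangle$, such that:
\begin{itemize}
\item[(M1)] every face $\B_K$ with $K\ne\emptyset$ is elementary, with $N=M$ when $|K|=1$;
\item[(M2)] the cotangent cube of $\B$ is isomorphic to $\Cu(T^*\A)$, in such a way that $\iota^*$ becomes $\pi$.
\end{itemize}
\end{definition}

Every Lie $n$-algebroid has an $n$-fold model (Proposition \ref{existence}). For a Lie algebroid $A$ there is a canonical one. We use that the Lie functor, from germs of local Lie groupoids along their units to Lie algebroids, is an equivalence of categories \cite[Theorem 1.1]{CMS}.

Let $G$ be a local Lie groupoid integrating $A$. Let $U$ be the manifold of families $(g_{kl})_{k,l\in[n]}$ of arrows close to the units, with $g_{kl}g_{lm}=g_{km}$. For fixed $k$, such a family is freely determined by its $k$-th vertex $v_k=g_{kk}\in M$ and the $n-1$ arrows $g_{lk}$ issuing from it. The constant families form a copy of $M$ in $U$.

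The groupoid acts locally at the $k$-th vertex by $g_{kl}\mapsto gg_{kl}$ and $g_{lk}\mapsto g_{lk}g^{-1}$, for $l\neq k$. These $n$ actions commute, so $A\times\dots\times A$ acts on $U$. Let
\[
A^{(n)}=A_1\oplus\dots\oplus A_n,\qquad A_k=v_k^*A,
\]
be the action Lie algebroid, with its projections $p_k\colon A^{(n)}\to A$. Give $A_k^*$ the label $\{k\}$. For $\alpha\in\Gamma(A^*)$, the form $Qp_k^*\alpha=p_k^*d_A\alpha$ has multidegree $2e_k$. Hence $A^{(n)}$ is an $n$-fold Lie algebroid. The diagonal over $M$ is a Lie algebroid morphism $\iota\colon A\to A^{(n)}$.

Note that $A^{(1)}=A$. For $n=2$ we obtain the matched pair of the left and right actions of $A$ on $G$.

\begin{proposition}\label{canonical}
The germ $A^{(n)}$ is an $n$-fold model of $A$. Every Lie algebroid morphism $f\colon A\to A'$ induces a morphism $f^{(n)}\colon A^{(n)}\to A'^{(n)}$ with $f^{(n)}\iota=\iota'f$. Every morphism $A^{(n)}\to A'^{(n)}$ is of this form for a unique $f$.
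\end{proposition}

\begin{proof}
For $K\ne\emptyset$, the anchor identifies the face $\bigoplus_{l\notin K}A_l$ with the vertical bundle of the submersion that forgets the vertices outside $K$. Repeating a vertex of $K$ gives a section through $M$, and (M1) follows.

In particular, the anchor maps $\ker p_k$ isomorphically onto $\ker Tv_k$. So $A^{(n)}$ is the pullback Lie algebroid $v_k^!A$. Taking $k=1$ exhibits it as a thickening of $A$ with zero section $\iota$.

The cube $\Cu(T^*A)$ has $A^*$ at each singleton, zero at larger sets, and
\[
\Cu(T^*A)^\emptyset=\{(\xi,\alpha_1,\dots,\alpha_n)\ :\ \rho_A^*\xi=\alpha_1+\dots+\alpha_n\}.
\]
If $\rho_k$ is the anchor of $A_k$, then $\eta\mapsto(\eta|_{TM},\rho_1^*\eta,\dots,\rho_n^*\eta)$ maps $T^*U|_M$ injectively into this bundle. The ranks agree, which proves (M2).

Integrating $f$ to a morphism of local groupoids gives $f^{(n)}$. Conversely, let $F\colon A^{(n)}\to A'^{(n)}$ be a morphism. The diagonal consists of the elements over $M$ whose anchor is tangent to $M$. Hence $F\iota=\iota'f$ for a unique Lie algebroid morphism $f$.

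The morphism $p'_kF$ kills $\ker p_k$. The forms it pulls back are therefore horizontal, and so are their differentials. They are thus basic, and $p_k'F$ factors through $p_k$. Restricting to the diagonal gives $p'_kF=fp_k=p_k'f^{(n)}$.

It remains to compare the base maps. A point near $M$ is the end point of an $A^{(n)}$-path $b$ starting on $M$. The images of its base path under $F$ and $f^{(n)}$ start at the same point. They solve the same differential equation, given by letting the $A'$-paths $fp_kb$ act at the vertices. Hence they coincide.
\end{proof}

\section{Multiple $\VB$-algebroids and morphisms.}

\subsection{$n$-fold $\VB$-algebroids.}

A $\VB$-algebroid is a double Lie algebroid in which one of the two structures is trivial \cite{GM}. This suggests the general definition.

\begin{definition}
An \emph{$n$-fold $\VB$-algebroid} over an $n$-fold Lie algebroid $\B$ is an $(n+1)$-fold Lie algebroid $\mathcal D$ with $Q_{n+1}=0$ and with face $\mathcal D_{n+1}=\B$. Morphisms are morphisms of $(n+1)$-fold Lie algebroids.
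\end{definition}

The algebra $\cO(\mathcal D)$ is the graded symmetric algebra over $\cO(\B)$ of the module of functions of $(n+1)$-degree one. So $\mathcal D$ and its morphisms are determined by this module, with its differentials $Q_1,\dots,Q_n$. Dualize the module and shift its multidegree by $e_{[n]}$. We find that a decomposed $n$-fold $\VB$-algebroid is the same as a representation of the total Lie $n$-algebroid of $\B$ of the form
\[
V=\bigoplus_{I\subset[n]}V^I,\qquad D=D_1+\dots+D_n,
\]
with $V^I$ in multidegree $e_I$ and $D_k$ of multidegree $e_k$. A morphism covering $F\colon\B\to\B'$ is a morphism of representations $V\to F^*W$ of multidegree zero. We use this description throughout. Unless we say otherwise, morphisms cover the identity of $\B$.

We call $V$ \emph{reduced} or \emph{resolving} if its underlying cube along $M$ is so. For reduced $V$ we write $V_j=V^{[j]}$.

\begin{example}
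A morphism between reduced objects over $A^{(n)}$ has components
\[
\Phi_{ij}\in\Gamma\big(A_{i+1}^*\otimes\dots\otimes A_j^*\otimes\Hom(V_j,W_i)\big),\qquad 0\le i\le j\le n.
\]
Its pullback by $\iota$ is obtained by restricting them to $M$ and skew-symmetrizing. For $n=1$, the bundle $V_0$ is the core, $V_1$ is the side bundle, and the components are the maps $(F_c,F_{\rm hor},\Phi)$ of \cite{DJO}.
\end{example}

The complex $\Hom_\B(V,W)$ is multigraded, with $\delta=\delta_1+\dots+\delta_n$. All entries of its multidegrees are at least $-1$. We define a subcomplex $\h(V,W)$. In degrees $\ge0$ it is spanned by the elements whose multidegree has no negative entry. For $s\ge1$,
\[
\h^{-s}(V,W)=\bigoplus_{|K|=s}\{h\text{ of multidegree }-e_K\ :\ \delta_lh=0\text{ for all }l\notin K\}.
\]
Its $0$-cocycles are the morphisms of $n$-fold $\VB$-algebroids.

\begin{definition}
Two morphisms $F,F'\colon V\to W$ are \emph{homotopic} if
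\[
F-F'=\delta_1h_1+\dots+\delta_nh_n
\]
for some $h=h_1+\dots+h_n\in\h^{-1}(V,W)$, with $h_k$ of multidegree $-e_k$. If $\B$ is a model of $\A$ and $\iota^*h=0$, the homotopy is called \emph{relative}.
\end{definition}

Thus $h_k$ is a chain homotopy in direction $k$ which respects the other $n-1$ Lie algebroid structures. Both relations are compatible with composition.

\subsection{Admissible cochains.}

All our constructions rest on one vanishing lemma. We state it in a setting where only some of the directions are under control.

Let $\X$ be a labelled germ. Let $H$ be the complex of cochains of a representation of $\X$. Assume that its bundle is a sum of bundles with multidegrees in $\{-1,0,1\}^n$, the degree being the sum of the entries. For $P\subset[n]$, an operator is \emph{$P$-admissible} if none of its homogeneous components lowers the $l$-degree for any $l\in P$. An element of $H$ is \emph{$P$-admissible} if none of its components has negative $l$-degree for any $l\in P$.

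Suppose that $Q$ and the differential $\delta$ of $H$ are $P$-admissible. For disjoint $K,L\subset P$, let $H(K,L)$ be the part of $H$ with $l$-degree $-1$ for $l\in K$ and $l$-degree $\ge0$ for $l\in L$. It is a subquotient complex of $H$. The complex $H(K,\emptyset)$ is a representation of the face $\X_K$, on the sum of the bundles with $l$-degree $-1$ for all $l\in K$. Consider the following condition.
\begin{itemize}
\item[$(*)$] For every nonempty $K\subset P$, the face $\X_K$ is elementary, and the underlying complex of $H(K,\emptyset)$ is exact in degrees $>-|K|$ at the points of $M$.
\end{itemize}

\begin{lemma}\label{vanishing}
Assume $(*)$, and let $r\ge0$.
\begin{enumerate}
\item If $K\ne\emptyset$, then $\n^rH(K,L)$ is exact in degrees $>-|K|$.
\item Let $x\in H$ be a $0$-cocycle which is $P$-admissible modulo $\n^rH$. Then $x-\delta h$ is $P$-admissible for some $h\in\n^rH$.
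\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) by induction on $|L|$. The case $L=\emptyset$ is Corollary \ref{elementary}. The ideal $\n^r$ is multigraded. So for $l\in P\setminus(K\cup L)$ there is an exact sequence of complexes
\[
0\to\n^rH(K,L\cup l)\to\n^rH(K,L)\to\n^rH(K\cup l,L)\to0 .
\]
Let $q>-|K|$. By induction, the middle complex is exact in degree $q$, and the last one is exact in degree $q-1>-|K\cup l|$. Hence the first one is exact in degree $q$.

The quotient $\n^rH/\n^rH(\emptyset,P)$ has a finite filtration with graded pieces $\n^rH(l,P\cap[l-1])$, for $l\in P$. By (1), it is exact in degree zero. The non-admissible part of $x$ is a cocycle in this quotient, and (2) follows.
\end{proof}

\subsection{Morphisms.}

\begin{theorem}\label{main}
Let $\B$ be an $n$-fold model of a Lie $n$-algebroid $\A$. For instance, $\A$ may be any Lie algebroid $A$, and $\B=A^{(n)}$.
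\begin{enumerate}
\item Every object of $\Rep^{n+1}(\A)$ is isomorphic to $\iota^*V$ for a reduced $n$-fold $\VB$-algebroid $V$ over $\B$.
\item If $V$ and $W$ are reduced, every morphism $\iota^*V\to\iota^*W$ equals $\iota^*F$ for a morphism $F\colon V\to W$ of $n$-fold $\VB$-algebroids. The morphism $F$ is unique up to relative homotopy, and it is invertible if and only if $\iota^*F$ is.
\item If $V$ and $W$ are reduced, $\iota^*\colon\h(V,W)\to\Hom_\A(\iota^*V,\iota^*W)$ induces an isomorphism in cohomology in all degrees.
\end{enumerate}
In particular, $\iota^*$ is an equivalence from the category of reduced $n$-fold $\VB$-algebroids over $\B$, with relative homotopy classes of morphisms, to $\Rep^{n+1}(\A)$.
\end{theorem}

By Proposition \ref{canonical}, a morphism from an object over $A^{(n)}$ to an object $W$ over $A'^{(n)}$ covers $f^{(n)}$ for a unique $f\colon A\to A'$. The pullback $(f^{(n)})^*W$ is reduced if $W$ is, and it restricts to $f^*\iota'^*W$. So the theorem has the following consequence.

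\begin{corollary}\label{varying}
For every $n\ge1$, restriction to the diagonal is an equivalence between
\begin{itemize}
\item the category of Lie algebroids $A$ equipped with a reduced $n$-fold $\VB$-algebroid over $A^{(n)}$, with relative homotopy classes of arbitrary morphisms of $n$-fold $\VB$-algebroids, and
\item the category of Lie algebroids equipped with an $(n+1)$-term representation up to homotopy, with morphisms over arbitrary Lie algebroid morphisms.
\end{itemize}
\end{corollary}

\begin{remark}
No morphisms are identified on the side of representations, and (2) shows that $\iota^*$ is bijective on isomorphism classes. For $n=1$ we have $\iota=\id$, so relative homotopies vanish and we recover the equivalence of \cite{DJO}.
\end{remark}

We deduce Theorem \ref{main} from three lemmas. The first two are stated so as to be useful also in Section 5. Throughout, $\B$ is a model of $\A$.

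\begin{lemma}\label{objects}
Let $C$ be a reduced or resolving cube over $M$, and let $S$ be a representation of $\A$ with underlying complex $\Tot C$. Then $S\cong\iota^*V$ for an $n$-fold $\VB$-algebroid $V$ over $\B$ whose cube along $M$ is $C$.
\end{lemma}

\begin{proof}
Start with $V=p^*S$ and $V^I=p^*C^I$. We conjugate $D$ by $n$ module automorphisms, each congruent to the identity modulo $\n$. Suppose that $D$ is already $[k-1]$-admissible.

By (M1), the face $\B_k$ is a thickening of $M$. By Lemma \ref{poincare}, the restriction $V|_{\B_k}$ is isomorphic to the pullback of the complex $\Tot C$ along $\B_k\to M$. Let $T$ be the pullback of the subcomplex $C^+_k$. We get a morphism
\[
\varphi\colon T\to V|_{\B_k}
\]
which is the inclusion along $M$. The differential of $T$ is $Q\otimes1+\partial$, which is admissible in all directions.

Consider $H=\Hom_{\B_k}(T,V|_{\B_k})$ and $P=[k-1]$. For $\emptyset\ne K\subset P$, the underlying complex of $H(K,\emptyset)$ along $M$ is $\Hom(C^+_{K\cup k},C^-_K)$. If $C$ is reduced, this complex lies in degrees at most $(\min K-1)-k<-|K|$. If $C$ is resolving, its cohomology lies in degrees $<-|K|$, because $C^+_{K\cup k}$ lies in degrees $>|K|$. So $(*)$ holds. By Lemma \ref{vanishing}(2) with $r=1$, we can make $\varphi$ $[k-1]$-admissible without changing it along $M$.

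Identify the bundle $T$ with $\bigoplus_{I\ni k}V^I$, preserving labels and extending the identity along $M$. Regard $\cO(\B_k)$ as the part of $\cO(\B)$ of $k$-degree zero. Define a module endomorphism $g$ of $\Omega(\B;V)$ by
\[
g=\varphi\ \text{ on }V^I\text{ for }k\in I,\qquad g=\id\ \text{ on }V^I\text{ for }k\notin I.
\]
Then $g\equiv\id$ modulo $\n$, so $g$ is invertible near $M$. It is $[k-1]$-admissible. So is its inverse, because the admissible endomorphisms of degree zero are the sections of a bundle of finite-dimensional unital subalgebras.

Thus $D'=g^{-1}Dg$ is $[k-1]$-admissible. Modulo $\I_k$, it agrees on $T$ with the differential of $T$. Hence it maps generators of $k$-degree one to elements of positive $k$-degree. By the Leibniz rule, $D'$ is $[k]$-admissible.

After $n$ steps, all components of $D$ have nonnegative multidegree. Since their total degree is one, only $e_1,\dots,e_n$ occur.
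\end{proof}

\begin{lemma}\label{cohomology}
Suppose that $V$ and $W$ are both reduced, or that $W$ is resolving. Then $H=\Hom_\B(V,W)$ satisfies $(*)$ with $P=[n]$, and $\iota^*\colon\h(V,W)\to\Hom_\A(\iota^*V,\iota^*W)$ induces an isomorphism in cohomology.
\end{lemma}

\begin{proof}
The underlying complex of $H(K,\emptyset)$ is $\Hom(V^+_K,W^-_K)$. In the reduced case it lies in degrees at most $(\min K-1)-\max K\le-|K|$. In the other case, $V_K^+$ lies in degrees $\ge|K|$, and the cohomology of $W^-_K$ along $M$ lies in degree zero. This proves $(*)$.

Filter $H$ by the subcomplexes in which at most $s$ entries of the multidegree are $-1$. The first step, $s=0$, is the part of $\h(V,W)$ in degrees $\ge0$. For $s\ge1$, the graded piece is $\bigoplus_{|K|=s}H(K,K^c)$. It starts in degree $-s$, and by Lemma \ref{vanishing} it is exact in higher degrees. Its cocycles of degree $-s$ form $\h^{-s}(V,W)$.

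So the inclusion $\h(V,W)\subset H$ induces isomorphisms on the cohomology of the graded pieces, and hence on cohomology. Now apply Lemma \ref{poincare}(2) to $H$.
\end{proof}

At this point morphisms lift up to homotopy. The last lemma makes them lift exactly.

\begin{lemma}\label{onto}
If $V$ and $W$ are reduced, then $\iota^*\colon\h^{-s}(V,W)\to\Hom^{-s}_\A(\iota^*V,\iota^*W)$ is onto for every $s\ge1$.
\end{lemma}

\begin{proof}
Let $H=\Hom_\B(V,W)$, and filter both $H$ and the target by the powers of the ideal of $M$. The filtration of the target is finite. It therefore suffices to reach each class in its $r$-th graded piece by an element of $\h^{-s}(V,W)\cap\n^rH$.

Such a class is a finite sum of terms $a_1\cdots a_r\,f$. Here $a_t$ is a section of $T^*\A$ of degree $d_t\ge1$, and $f\colon V_j\to W_i$ is a bundle map over $M$, with $j-i=s+d_1+\dots+d_r$. Choose a partition
\[
\{i+1,\dots,j\}=K\sqcup J_1\sqcup\dots\sqcup J_r,\qquad |K|=s,\quad|J_t|=d_t,
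\]
and an element $k\in K$.

By (M2) and Lemma \ref{cube}(1), the $w_J$ with $k\notin J$ are coordinates on the degree zero part of $T^*\B$. Let $x_t$ be the section with $w_{J_t}=a_t$ and all other coordinates zero. It is conormal to $M$, since $w_\emptyset=0$. Writing $\partial_{J}=\prod_{l\in J}\partial_l$, we have
\begin{equation}\label{xt}
\partial_lx_t=0\ \text{ for }l\notin J_t\cup k,\qquad
\pi\partial_{J}x_t=\begin{cases}\pm a_t&\text{if }J=J_t,\\0&\text{if }J\subsetneq J_t.\end{cases}
\end{equation}

The associated graded of $H$ is the space of sections over $M$ of $\Sym(\nu^*)\otimes\Hom(V,W)$, where $\nu^*\subset T^*\B$ is the conormal cube. On it, $\delta_l$ acts by the Leibniz rule from the maps $\partial_l$, and $\iota^*$ acts as $\Sym(\pi)\otimes\id$. Put $L=J_1\cup\dots\cup J_r$ and
\[
\bar h=\Big(\prod_{l\in L}\delta_l\Big)(x_1\cdots x_r\,f).
\]
This element has multidegree $-e_K$.

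We claim that $\delta_l\bar h=0$ for $l\notin K$. For $l\in L$ this follows from $\delta_l^2=0$. For $l\notin K\cup L$, the operator $\delta_l$ kills every $x_t$. It also kills $f$: as $V$ and $W$ are reduced, $\delta_lf$ can be nonzero only for $l=i+1$ or $l=j$.

Next expand $\bar h$ by the Leibniz rule. By \eqref{xt}, the only term that survives under $\iota^*$ is the one in which each $\delta_l$ with $l\in J_t$ acts on $x_t$. So $\iota^*\bar h=\pm a_1\cdots a_r\,f$.

Lift $\bar h$ to $h\in\n^rH$ of multidegree $-e_K$. Its differential in $H(K,K^c)$ is a cocycle of $\n^{r+1}H(K,K^c)$, of degree $1-s>-|K|$. By Lemma \ref{vanishing}(1), it is the differential of some $h'\in\n^{r+1}H(K,K^c)$ of degree $-s$. Then $h-h'$ belongs to $\h^{-s}(V,W)$ and has leading term $\bar h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Lemma \ref{objects}, applied to the reduced cube given by the underlying complex. Part (3) is contained in Lemma \ref{cohomology}.

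Let $\varphi\colon\iota^*V\to\iota^*W$ be a morphism. By (3), there is a morphism $F_0$ with $\iota^*F_0=\varphi+\delta b$. By Lemma \ref{onto}, $b=\iota^*h$ for some $h\in\h^{-1}(V,W)$. Then $F=F_0-\delta h$ restricts to $\varphi$.

Relatively homotopic morphisms have the same restriction. Conversely, suppose that $\iota^*F=0$. By (3), $F=\delta h$ with $h\in\h^{-1}(V,W)$, and $\iota^*h$ is closed. By (3) and Lemma \ref{onto},
\[
\iota^*h=\iota^*h'+\delta\iota^*h''
\]
with $h'\in\h^{-1}(V,W)$ closed and $h''\in\h^{-2}(V,W)$. So $h-h'-\delta h''$ is a relative homotopy from $F$ to zero.

Finally, each of $F$ and $\iota^*F$ is invertible exactly when their common underlying bundle map over $M$ is invertible.
\end{proof}

\begin{example}\label{string}
Let $\g$ be a Lie algebra and $\eta\in\wedge^3\g^*$ a cocycle. Let $S_\eta$ be the $3$-term representation with basis $z_0,z_2$ in degrees $0$ and $2$, and with $Dz_0=0$, $Dz_2=\eta z_0$.

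The two sides $A_1,A_2$ of $\g^{(2)}$ are copies of the tangent bundle of the local group. Hence $p^*\eta$ has a primitive $\beta_k\in\Gamma(\wedge^2A_k^*)$ on each of them. The closed form $p^*\eta-Q(\beta_1+\beta_2)$ has only two components, $\eta^{2,1}$ and $\eta^{1,2}$. The double $\VB$-algebroid corresponding to $S_\eta$ is given by
\[
D_1z_2=\eta^{2,1}z_0,\qquad D_2z_2=\eta^{1,2}z_0 .
\]
\end{example}

\begin{example}
Relative homotopies cannot be omitted when $n\ge2$ and $A\ne0$. Let $V$ and $W$ be trivial line bundles over $A^{(n)}$, with trivial connections and with labels $[n]$ and $\emptyset$. For every function $f$, the form $Q_1\cdots Q_nf$ is a morphism $V\to W$. If $f$ vanishes to infinite order along $M$, it restricts to zero. It is nonzero for a suitable such $f$, because the anchors $\rho_k$ are injective and $M$ has positive codimension.
\end{example}

\section{Non-reduced objects and the size of the base.}

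\subsection{Arbitrary $n$-fold $\VB$-algebroids.}

Let $\B$ be a model of $\A$, and let $\VB(\B)$ be the category of all $n$-fold $\VB$-algebroids over $\B$. A morphism $F$ in it is a \emph{quasi-isomorphism} if $\iota^*F$ is one. Let $\mathrm{Ho}\Rep^{n+1}(\A)$ be the category of $(n+1)$-term representations with homotopy classes of morphisms.

\begin{theorem}\label{general}
Restriction induces an equivalence from the localization of $\VB(\B)$ at the quasi-isomorphisms to $\mathrm{Ho}\Rep^{n+1}(\A)$. In particular, every $n$-fold $\VB$-algebroid over $\B$ is connected to a reduced one by quasi-isomorphisms.
\end{theorem}

\begin{proof}
We first show that homotopic morphisms $F,F'\colon V\to W$ become equal in the localization. Write $F-F'=\sum_k\delta_kh_k$, and fix $k$. Let $Z\subset\Omega(\B;W)$ be the submodule generated by the $W^I$ with $k\notin I$. It is preserved by $D_l$ for $l\ne k$, and it contains the image of $h_k$.

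Adjoin a symbol $\varepsilon$ of multidegree $e_k$. Put $T_k=Z\oplus\varepsilon Z$, with module structure and differentials determined by
\begin{gather*}
\varepsilon(az)=(Q_ka)z+(-1)^{|a|}a\,\varepsilon z,\\
D_kz=\varepsilon z,\qquad D_k\varepsilon z=0,\qquad D_l\varepsilon z=-\varepsilon D_lz\quad(l\ne k).
\end{gather*}
This is an $n$-fold $\VB$-algebroid. Its underlying complex is exact, since $\partial_k$ is an isomorphism between two opposite faces of its cube. Regard $h_k$ as a map into $T_k$. Its differential is then a morphism $V\to T_k$. Composing it with the morphism $T_k\to W$, $z+\varepsilon z'\mapsto z+D_kz'$, gives the original $\delta_kh_k$.

Hence $F-F'=\beta\alpha$ for morphisms $\alpha\colon V\to T$ and $\beta\colon T\to W$, where $T=\bigoplus_kT_k$. The maps $(\id,\alpha)$ and $(\id,0)$ are sections of the quasi-isomorphism $V\oplus T\to V$, so they become equal in the localization. Their composites with $F'+\beta\colon V\oplus T\to W$ are $F$ and $F'$.

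We may therefore replace $\VB(\B)$ by its category of homotopy classes. Let $S\in\Rep^{n+1}(\A)$. By Lemma \ref{cube}, $\Tot\Cu(S)\cong S\oplus Y\oplus\partial Y$ as complexes. The summand $Y\oplus\partial Y$ underlies a representation, namely the $\cO(\A)$-span of the coordinates $y_a,\bar y_a$ in $\cO(\A\langle Y\rangle)$. Lemma \ref{objects} thus gives a resolving object $W_S$ and a homotopy equivalence $\iota^*W_S\to S$. By Lemma \ref{cohomology}, it induces bijections of sets of homotopy classes
\[
[V,W_S]\cong[\iota^*V,S]
\]
for all $V\in\VB(\B)$.

So $\iota^*$ has a right adjoint, and the counit is invertible. A functor with such an adjoint is, up to equivalence, the localization at the morphisms it inverts \cite[Proposition I.1.3]{GZ}. Here these are the quasi-isomorphisms. The last claim follows from Theorem \ref{main}(1).
\end{proof}

\subsection{The base has to be enlarged.}

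An $m$-fold $\VB$-algebroid yields at most $m+1$ terms, so the number of Lie algebroid structures in Theorem \ref{main} cannot be lowered. One could hope to keep the base $M$ by allowing more of them, or by using bounded complexes of $\VB$-algebroids over $A$. The latter are a special case of the former, with all additional sides of $\B$ equal to zero. The next result excludes both.

\begin{theorem}\label{nogo}
Let $\g=\mathfrak{su}(2)$, let $\eta\in\wedge^3\g^*$ be nonzero, and let $S_\eta$ be as in Example \ref{string}. Let $\B$ be an $m$-fold Lie algebroid whose body is a point, with $m$ arbitrary. Let $p\colon\B\to\g$ be a morphism of $Q$-manifolds such that $p^*$ is injective on $\g^*$. Then no $m$-fold $\VB$-algebroid over $\B$ is quasi-isomorphic to $p^*S_\eta$ as a representation.
\end{theorem}

\begin{proof}
The faces of $\B$ with a single remaining direction are Lie algebras $\mathfrak a_1,\dots,\mathfrak a_m$, and $p$ restricts to homomorphisms $\mathfrak a_k\to\g$. By assumption, their images span $\g$.

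The sum of any two images is a subalgebra. Indeed, if $\xi\in\g^*$ annihilates it, then $p^*\xi$ vanishes on the face with these two directions, and hence so does $p^*d\xi$. Since $\mathfrak{su}(2)$ has no subalgebra of dimension two, some $\mathfrak a_k\to\g$ is onto. By Levi's theorem, it has a section.

Suppose that $V$ is quasi-isomorphic to $p^*S_\eta$, and pull back along $\g\to\mathfrak a_k\to\B$. The operators $D_l$ with $l\ne k$ become linear over $\wedge\g^*$. Grading by $|I\setminus k|$, we see that $S_\eta$ is homotopy equivalent to the total representation of a bounded complex of $2$-term representations of $\g$.

Let $R$ be a $2$-term representation of $\g$. For a finite-dimensional $\g$-module $N$ we have $H(\g;N)=\Lambda[\eta]\otimes N^\g$. So the spectral sequence $H^a(\g;H^b(R))$ is supported in $a\in\{0,3\}$ and $b\in\{0,1\}$, and it degenerates. It follows that the multiplication map
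\[
\Lambda[\eta]\otimes\tau_{\le1}\Omega(\g;R)\longrightarrow\Omega(\g;R)
\]
induces an isomorphism in cohomology. Here $\tau_{\le1}$ consists of the cochains of degree zero and the cocycles of degree one.

This map is natural in $R$. Hence the total cohomology of a bounded complex of $2$-term representations is a free $\Lambda[\eta]$-module. But $H(\g;S_\eta)$ has basis $z_0$ and $\eta z_2$, in degrees $0$ and $5$. It is nonzero and $\eta$ acts on it by zero, a contradiction.
\end{proof}

\appendix

\section{Models of Lie $n$-algebroids.}

The following result shows that Theorems \ref{main} and \ref{general} apply to every Lie $n$-algebroid. Its proof is a nonlinear version of the proof of Lemma \ref{objects}.

\begin{proposition}\label{existence}
Every Lie $n$-algebroid $\A$ has an $n$-fold model.
\end{proposition}

\begin{proof}
Let $C=\Cu(T^*\A)$, and write $\Tot C=T^*\A\oplus Y\oplus\partial Y$ as in Lemma \ref{cube}. The germ $\B=\A\langle Y\rangle$ has cotangent complex $\Tot C$, with $\iota^*=\pi$. Choose a labelling of $\B$ such that $E^I$ represents $C^I$ along $M$.

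We change the generators in $n$ steps, keeping their classes in $T^*\B$. Suppose that $Q$ is $[k-1]$-admissible, and that the faces $\B_K$ with $\emptyset\ne K\subset[k-1]$ are as in (M1).

\emph{The candidate for the $k$-th face.} By \eqref{facet}, $C^-_k=T^*M\oplus Z$, where $Z$ is the sum of the terms with $J\ne\emptyset$. Let $\K$ be the multiple Lie algebroid with linear fibre coordinates $Z$ over $M$, whose homological vector field is the $C^\infty(M)$-linear extension of $\partial$. Its cotangent complex is $C^-_k$. Since $Z$ is exact, $\K$ is a thickening of $M$. Each $Z^-_K$ is the sum of an exact complex and a bundle in degree zero, so all faces of $\K$ are elementary.

Write the projection $q\colon\Tot C\to T^*M\oplus Z$ as $q=q_0+u$, with $u$ the component in $Z$. Then $q_0$ is the cotangent map of the composite $c\colon\K\to M\to\B$. The chain map $u$ preserves labels. As $Z$ is exact, $u=\partial\sigma+\sigma\partial$ for a bundle map $\sigma\colon\Tot C\to Z$.

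\emph{Embedding it.} Let $\X$ be the germ of $\K\times\B$ along the diagonal copy of $M$. Let $H$ be the complex of vector fields on $\X$ that annihilate $\cO(\K)$, with $\delta=[Q,\cdot]$. It is a representation of $\X$ with generators in the multidegrees $-e_I$. For $\emptyset\ne K\subset[k-1]$, the face $\X_K=\K_K\times\B_K$ is elementary, and $H(K,\emptyset)$ is generated in degrees $\le-|K|$. So $(*)$ holds with $P=[k-1]$.

A vector field in $\n H$ induces an endomorphism of $T^*\X$, its \emph{linear part}, which determines it modulo $\n^2H$. Choose $h_0\in\n H$ with linear part $\sigma$. Then $\delta h_0$ has linear part $u$, so it is admissible modulo $\n^2H$. Lemma \ref{vanishing}(2) gives $h\in\n^2H$ such that $X=\delta(h_0-h)$ is $[k-1]$-admissible.

The vector field $X$ has degree zero, commutes with $Q$ and vanishes along $M$. Its time-one flow is therefore an automorphism of the germ $\X$. It preserves the ideals $\I_l$ for $l<k$, and it acts on $T^*\X$ as $e^u=1+u$. The composite
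\[
\varphi\colon\K\xrightarrow{(\id,c)}\X\xrightarrow{\exp X}\X\longrightarrow\B
\]
is a morphism of $Q$-manifolds which is the identity on $M$. Its cotangent map is $q_0+u=q$, and $\varphi^*\I_l\subset\I_l$ for $l<k$.

\emph{Changing the generators.} Let $\cO'\subset\cO(\B)$ be the subalgebra of $k$-degree zero. By the inverse function theorem, $\psi=\varphi^*|_{\cO'}\colon\cO'\to\cO(\K)$ is an isomorphism of germs. For $l<k$ it maps $\I_l\cap\cO'$ into $\I_l$. It maps onto $\I_l$, because in each degree both ideals are spaces of sections of subbundles of the same rank.

For $k\in I$, replace each generator $e\in\Gamma(E^I)$ by
\[
e-\psi^{-1}\varphi^*e .
\]
The correction is linear in $e$ over the functions of degree zero. Its class in $T^*\B$ vanishes, since $q(C^I)=0$. It lies in $\I_l$ whenever $l\in I$ and $l<k$, so the ideals $\I_l$ with $l<k$ do not change.

The new ideal $\I_k$ is $\ker\varphi^*$, which is preserved by $Q$. Since generators have $k$-degree at most one, $Q$ is now $[k]$-admissible. Moreover, $\varphi$ identifies $\B_{K\cup k}$ with $\K_K$ for every $K\subset[k-1]$. So the new faces are as in (M1).

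After $n$ steps, $Q$ has only components of multidegrees $e_1,\dots,e_n$, and (M1) holds. The cotangent cube is still $C$, which gives (M2).
\end{proof}

\end{document}
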